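# Size-Independent Floquet Protection of Edge States in Long-Range Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Site-resolved Floquet fields have been used to dimerize trapped-ion chains of up to 22 spins and to observe edge states over a few exchange times. We determine when this protection extends to arbitrarily long, highly excited chains with couplings decaying as $r^{-\alpha}$. We give an explicit periodic drive, with amplitude independent of the chain length, whose average is a spin Su-Schrieffer-Heeger (SSH) model with non-dimer couplings of relative strength $\varepsilon$. No rotating-wave approximation is made. For $\alpha>1$, we prove that the edge spin survives for a time $\exp(c/\varepsilon)$ in every state. For $1/2<\alpha<1$, where the interaction is not summable, it survives for a time $\exp(c\,\varepsilon^{-1/(2-\alpha)})$ on average over all spin configurations. Both thresholds are sharp: no field of bounded amplitude protects every state when $\alpha\le1$, or the average configuration when $\alpha\le1/2$. We also show that a small dimer anisotropy protects a full edge qubit. Finally, we give a chain whose fermionic interaction terms turn a polynomial edge lifetime into a stretched-exponential one.

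## Introduction

The SSH chain is the simplest model in which alternating bonds bind a state to a boundary [1]. Nevado, Fernández-Lorenzo and Porras proposed a driven spin version for trapped ions [2], and Katz, Feng, Porras and Monroe realized it with individually addressed beams [3]. The experiment found that edge excitations outlive bulk ones. It also found that long-range bonds, which act as interactions in the fermionic picture, weaken this protection when many excitations are present. How the protection depends on time, chain length and interaction range was left open.

Edge memory in highly excited states is described by strong zero modes [4]. Else, Fendley, Kemp and Nayak [5] used the prethermalization theorem of Ref. [6] to prove nearly exponential edge lifetimes for short-range perturbations. Their mechanism combines an approximately conserved bulk parity with the exact total parity. It also underlies proposals and experiments on edge qubits [7,8]. Recently, boundary memory lasting for arbitrarily high powers of the dimerization was proved for a nearest-neighbor XXZ chain [9].

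The prethermal construction extends to summable power laws, which in one dimension means $\alpha>1$ [10]. Ion chains also reach $\alpha\le1$ [11], where the local energy scale in those theorems diverges with the chain length. For $1/2<\alpha\le1$, there are bounds on linear-response heating averaged over random couplings [12], and bounds on operator spreading in the Frobenius norm [13]. Neither controls the edge spin at long times.

Here we prove long edge lifetimes for all $\alpha>1/2$, give a drive that produces them, and show that the range of $\alpha$ cannot be enlarged. For static chains with $\alpha>1$, our bound is what Refs. [5,10] lead one to expect. To our knowledge, the bound for non-summable interactions, the guarantee for the laboratory drive, and the matching thresholds are new. All results are analytical, and the proofs are given in the Methods.

### Long-range SSH spin model

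Let $X_j,Y_j,Z_j$ be Pauli operators on $L\ge3$ spins. Up to normalization, the model of Refs. [2,3] is

$$H_{\rm SSH}=\sum_{i<j}\mathcal J_{ij}\left(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+\right).\tag{1}$$

We group the spins into *cells*: the edge $\{1\}$, the dimers $\{2,3\},\{4,5\},\dots$, and, for even $L$, the last spin $\{L\}$. The fully dimerized chain is

$$H_0=J\sum_{\text{dimers }\{i,j\}}\left(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+\right)+\tfrac J2Z_L,\tag{2}$$

where the last term is present only for even $L$. It detunes the far edge. Without it, a single bond $\mathcal J_{1L}$ could exchange the two end spins in a time $\pi/(2|\mathcal J_{1L}|)$.

We study $H=H_0+V$ with $V=\sum_{i\le j}V_{ij}$. Each $V_{ij}$ is a real combination of Pauli strings that act on exactly the spins $i$ and $j$ and commute with the parity $\Pi=\prod_jZ_j$. The absolute values of its coefficients sum to at most $K_{ij}=K_{ji}$. The perturbation may be static or periodic with period $\pi/J$. This class contains Eq. (1), with its far edge detuned when $L$ is even. It also allows uneven dimers, stray $z$ fields, and $ZZ$ and counter-rotating terms.

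We measure the strength of $V$ by

$$g_q(K)=\max_i\Big(\sum_jK_{ij}^q\Big)^{1/q},\qquad G_k(K)=\min_{K=K'+K''}\left[g_1(K')+\sqrt k\,g_2(K'')\right],\tag{3}$$

where $K'$ and $K''$ are symmetric with nonnegative entries. This kind of splitting is familiar from the tails of random sign sums [14].

Prepare the chain with a definite value of $Z_1$, and consider the probability of measuring the opposite value at time $t$. Let $P_{\max}(t)$ be its maximum over such initial states. Let $P_{\rm av}(t)$ be its average over all $2^L$ configurations of up and down spins. For an initial state $\psi$ the probability is $\frac14\|(Z_1(t)-Z_1)\psi\|^2$, so

$$\sqrt{P_{\max}}\le\tfrac12\|Z_1(t)-Z_1\|_{\rm op},\qquad \sqrt{P_{\rm av}}=\tfrac12\|Z_1(t)-Z_1\|_F,\tag{4}$$

where $\|O\|_F^2=2^{-L}\,\mathrm{Tr}\,O^\dagger O$. The infinite-temperature autocorrelation of $Z_1$ equals $1-2P_{\rm av}$.

### Site-resolved drive

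The ions evolve under

$$H(t)=\sum_{i<j}J_{ij}X_iX_j+\tfrac12\sum_jB_j(t)Z_j.\tag{5}$$

Fix an integer $p$, a period $\tau$ and a fraction $0\le\delta<1$. Give spin $j$ the *color* $\chi_j=\lfloor j/2\rfloor \bmod p$, so that the two spins of a dimer share a color. Apply the $\tau$-periodic field

$$B_j(t)=\frac{\pi}{2\tau}+\chi_j\,\beta(t),\qquad \beta(t)=\begin{cases}0,&0\le t<\delta\tau,\\[2pt] \dfrac{2\pi}{(1-\delta)\tau},&\delta\tau\le t<\tau.\end{cases}\tag{6}$$

For even $L$, add $J$ to $B_L$. In the rotating frame, the time-averaged interaction is exactly Eq. (1), with

$$\mathcal J_{ij}=J_{ij}\ \text{ if }\chi_i=\chi_j,\qquad \mathcal J_{ij}=\delta J_{ij}\ \text{ otherwise}.\tag{7}$$

For $p=2$ this is the bond pattern of Refs. [2,3] at Floquet phase $3\pi/4$, with $\delta$ in place of their Bessel factor. That pattern leaves some third-neighbor bonds at full strength, even at full modulation. With $p$ colors, the unsuppressed bonds outside the dimers have length at least $2p-1$. Suppressing bonds with position-dependent fields is a known technique [15], and Eq. (6) is a version for which we can bound every error.

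## Results

### Edge lifetime with many excitations

**Theorem 1.** *There are absolute constants $c,C>0$ such that the following holds for $H=H_0+V$, every $L$, every $t\ge0$ and every integer $k\ge1$.*

*(a) If $k\,g_1(K)\le cJ$, then $\sqrt{P_{\max}(t)}\le C g_1(K)/J+C(1+Jt)2^{-k}$.*

*(b) If $k\,G_k(K)\le cJ$, then $\sqrt{P_{\rm av}(t)}\le C g_2(K)/J+C(1+Jt)2^{-k}$.*

Part (b) needs only square-summable couplings. It assumes no randomness in their signs and no rescaling with $L$.

**Corollary 1.** *Let $\alpha>1/2$ and $\varepsilon\le1/2$. Suppose that $K_{ii}\le\varepsilon J$ and $K_{ij}\le\varepsilon J|i-j|^{-\alpha}$ for $i\ne j$. Then, with constants depending only on $\alpha$,*

$$\sqrt{P(t)}\le C\varepsilon+CJt\,e^{-cN_\alpha(\varepsilon)},\tag{8}$$

*where $P$ and $N_\alpha$ are as follows.*

| Range | $P$ | $N_\alpha(\varepsilon)$ |
|---|---|---|
| $\alpha>1$ | $P_{\max}$ | $1/\varepsilon$ |
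| $\alpha=1$ | $P_{\rm av}$ | $1/[\varepsilon\ln(e/\varepsilon)]$ |
| $1/2<\alpha<1$ | $P_{\rm av}$ | $\varepsilon^{-1/(2-\alpha)}$ |

The flip probability therefore stays of order $\varepsilon^2$ until $Jt\sim\varepsilon e^{cN_\alpha(\varepsilon)}$. For $\alpha>1$ this includes the Néel and domain-wall states of Ref. [3]. For $\alpha\le1$, at any given time, at most a fraction $P_{\rm av}/\theta$ of the configurations have flip probability above $\theta$.

### Edge lifetime under the laboratory drive

**Theorem 2.** *Let $\alpha>1/2$, $\varepsilon=\delta+p^{-\alpha}\le1/2$ and $\tau\le\varepsilon^2/J$. Suppose that $|J_{ij}-J|\le\varepsilon J$ on the dimers and $|J_{ij}|\le J|i-j|^{-\alpha}$ on all other bonds. Then the exact evolution under Eqs. (5) and (6) obeys Eq. (8) for every $L$ and every $t\ge0$. The fields satisfy $|B_j(t)|\le4\pi p/\tau+J$.*

The bare couplings need not be small here, because the drive supplies the small parameter. Choosing $\delta\sim\varepsilon$, $p\sim\varepsilon^{-1/\alpha}$ and $\tau=\varepsilon^2/J$ requires an amplitude of order $J\varepsilon^{-2-1/\alpha}$, whatever the chain length. The bound includes micromotion, counter-rotating terms and heating by the drive.

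### Thresholds in the interaction range

**Theorem 3.** *Consider Eq. (5) with arbitrary couplings and arbitrary fields satisfying $|B_j(t)|\le B$. Let $h_q=(\sum_{j>1}|J_{1j}|^q)^{1/q}>0$. Then*

$$P_{\max}\Big(\frac{\pi}{2h_1}\Big)\ge1-\frac{3B}{h_1},\qquad P_{\rm av}\Big(\frac{\pi}{4h_2}\Big)\ge\frac13-\frac{2B}{h_2}.\tag{9}$$

For $J_{ij}=J|i-j|^{-\alpha}$, the sum $h_1$ diverges with $L$ exactly when $\alpha\le1$, and $h_2$ diverges exactly when $\alpha\le1/2$. At fixed $B$, the edge is then lost in a time that tends to zero.

Theorems 2 and 3 together settle the question for this family. **Fields of size-independent amplitude can protect the edge in every state if and only if $\alpha>1$, and on average if and only if $\alpha>1/2$.**

### Protection of an edge qubit

The results so far concern only $Z_1$. Following the idea of using two unequal dominant couplings [7,8], we can also protect the phase of the edge spin.

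**Corollary 2.** *Let $L$ be odd, and let $V$ be static, satisfy the hypotheses of Corollary 1 and commute with $\prod_jX_j$. Let $\nu$ be the smallest odd integer with $\nu\ge\varepsilon^{-1/2}$. Add $(J/2\nu)Y_iY_j$ to each dimer. Then, for $\sigma=X_1,Y_1,Z_1$,*

$$\|\sigma(t)-\sigma\|\le C\sqrt\varepsilon+CJt\,e^{-cN_\alpha(\sqrt\varepsilon)}.$$

*The norm is the operator norm for $\alpha>1$ and the Frobenius norm for $1/2<\alpha\le1$.*

### Role of the fermionic interactions

Reference [3] compared the spin chain with free fermions having the same hopping matrix, and found that the interaction terms reduce edge protection. The opposite can also occur, as Ref. [9] observed for short-range interactions. The following example gives a rigorous separation between the two models.

Take $L$ odd, and start from the dimers of Eq. (2). Subtract $\kappa=J/(L-2)$ from every coupling $\mathcal J_{ij}$. Let $|1\rangle$ be a single excitation on the edge, and let $|u\rangle$ be its uniform superposition over the other $L-1$ sites. Since $J-\kappa(L-2)=0$,

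$$H|1\rangle=-\kappa\sqrt{L-1}\,|u\rangle,\qquad H|u\rangle=-\kappa\sqrt{L-1}\,|1\rangle.$$

The return amplitude is $\cos(\kappa\sqrt{L-1}\,t)$, which vanishes at a time $t_1\le\pi\sqrt L/(2J)$. For free fermions, the infinite-temperature autocorrelation of $Z_1$ is the squared modulus of this amplitude. Their edge memory therefore vanishes at $t_1$.

For the spins, $g_2(K)\le CJ/\sqrt L$ and $G_k\le\sqrt k\,g_2$. Theorem 1(b) with $k\sim L^{1/3}$ gives

$$\sqrt{P_{\rm av}(t)}\le CL^{-1/2}+CJt\,e^{-cL^{1/3}}.$$

The interaction terms thus extend the edge lifetime from order $\sqrt L$ to at least order $e^{cL^{1/3}}$.

For any $\alpha<1$, these couplings meet the decay hypothesis of Corollary 1 with $\varepsilon=L^\alpha/(L-2)\to0$. The average in that corollary therefore cannot be replaced by a statement about every configuration. In this example the exceptions include a lone excitation on the edge.

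## Discussion

The edge protection observed in Ref. [3] can be extended to any chain length, and to couplings as slow as $r^{-\alpha}$ with $\alpha>1/2$, using the same type of control. The reason is that the dimers, evolving for a time $\pi/J$, act like a $\pi$ pulse on the edge spin combined with a symmetry. Only processes involving many spins can undo this pulse, and bounding them requires no light cone.

The results have limits. The constants are conservative: the proof of Theorem 1 gives $c=1/3400$, so the bounds are asymptotic and do not cover the parameters of Ref. [3]. The thresholds in $\alpha$ are sharp, but we have not shown that the exponent $1/(2-\alpha)$ is optimal. Corollary 2 concerns a static Hamiltonian, and we have not constructed a drive for it. Phonons and external noise are not included in Eq. (5).

# Methods

## Operator size and commutators

The *support* of a Pauli string is the set of cells on which it acts nontrivially, and its *size* is the number of these cells. Let $\mathcal E_k$ be the span of the strings of size at most $k$, and let $\mathcal P_k$ be the projection that deletes all larger strings.

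For $O=\sum_Qo_QQ$, set $|O|_q=(\sum_Q|o_Q|^q)^{1/q}$. We treat two cases together:

- For $q=1$, $\|\cdot\|$ is the operator norm and $\Gamma_k(K)=g_1(K)$.
- For $q=2$, $\|\cdot\|$ is the Frobenius norm and $\Gamma_k(K)=G_k(K)$.

We write $|\cdot|$ for $|\cdot|_q$ and for the induced norm of linear maps. In both cases $\|O\|\le|O|$, the norm $\|\cdot\|$ is unitarily invariant, and deleting strings cannot increase $|\cdot|$. Also, $\Gamma_k(K)$ is nondecreasing in $k$, monotone and subadditive in $K$, and at most $\sqrt k\,g_q(K)$.

The first lemma is an operator-size estimate of the kind developed for all-to-all interactions in Ref. [16].

**Lemma 1.** *Let $A=\sum_{i\le j}A_{ij}$, where $|A_{ij}|_1\le4K_{ij}$ and every string in $A_{ij}$ is supported on exactly the cells containing $i$ and $j$. Then $|[A,O]|\le48k\,\Gamma_k(K)\,|O|$ for all $O\in\mathcal E_k$.*

*Proof.* Write $A=\sum_Sv_SS$. For cells $a,b$, put $u_{ab}=4\sum_{i\in a,j\in b}K_{ij}$. The sum of $|v_S|$ over strings with support $\{a,b\}$ is at most $u_{ab}$. Since cells contain at most two spins, $g_1(u)\le8g_1(K)$ and $g_2(u)\le8\sqrt2\,g_2(K)\le12g_2(K)$.

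Let $M$ be the matrix of $[A,\cdot]$ on $\mathcal E_k$ in the Pauli basis. An entry $M_{Q'Q}$ has modulus $2|v_S|$ if $Q'\propto SQ$ and $S$ anticommutes with $Q$. Otherwise it vanishes. For a nonzero entry, the support of $S$ meets the supports of both $Q$ and $Q'$, and $Q'$ has size at most $k+1$.

The absolute column sums of $M$ are thus at most $2kg_1(u)$, which proves the case $q=1$. The absolute row sums are at most $2(k+1)g_1(u)$.

For $q=2$, the Cauchy-Schwarz inequality gives, for any positive weights $\omega_{Q'Q}$,

$$|M|^2\le\Big(\max_{Q'}\sum_Q|M_{Q'Q}|\,\omega_{Q'Q}\Big)\Big(\max_Q\sum_{Q'}|M_{Q'Q}|/\omega_{Q'Q}\Big).\tag{10}$$

Unit weights give $|M|\le3kg_1(u)\le24k\,g_1(K)$.

For a second bound, write $M=M^\downarrow+M^\uparrow$, where $M^\downarrow$ contains the entries with $\operatorname{supp}S\subseteq\operatorname{supp}Q$. In an entry of $M^\uparrow$, one cell of $S$ lies outside the support of $Q$, and $S$ anticommutes with $Q$ on its other cell. Both cells therefore belong to the support of $Q'$. Let $\{a,b\}=\operatorname{supp}S$.

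- For $M^\downarrow$, take $\omega=u_{ab}$. Here $Q'$ has size at most $k$, so the row factor in Eq. (10) is at most $2kg_2(u)^2$. The support of $Q$ contains at most $k(k+1)/2$ sets $\{a,b\}$, counting $a=b$. The column factor is therefore at most $k(k+1)$.
- For $M^\uparrow$, take $\omega=1/u_{ab}$. The support of $Q'$ contains at most $k(k+1)/2$ pairs of distinct cells, so the row factor is at most $k(k+1)$. The column factor is at most $2kg_2(u)^2$.

Each part has norm at most $2k^{3/2}g_2(u)$, so $|M|\le48k^{3/2}g_2(K)$. Finally, split each $A_{ij}$ in proportion to an optimal decomposition $K=K'+K''$. Apply the first bound to $K'$ and the second to $K''$. ∎

## The dressed edge operator

Let $A(t)$, $0\le t\le T$, be Hermitian, piecewise continuous and in $\mathcal E_2$. Let $W$ solve $i\dot W=AW$ with $W(0)=1$. Let $\sigma$ be a Pauli operator on spin 1, and set $F=\sigma W(T)$.

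It is known that a periodic $\pi$ pulse creates an approximate symmetry [17]. We construct this symmetry by truncating in operator size, which avoids any expansion of an extensive effective Hamiltonian.

Put $\mathcal L(t)=-i[A(t),\cdot]$. For complex $\lambda$, define a map $\mathcal W_l(t,\lambda)$ on $\mathcal E_l$ by

$$\partial_t\mathcal W_l=\lambda\,\mathcal P_l\mathcal L(t)\,\mathcal W_l,\qquad \mathcal W_l(0,\lambda)=1.$$

**Lemma 2.** *Suppose that $|\mathcal L(t)O|\le z|O|$ on $\mathcal E_k$. Suppose also that $|\mathcal W_l(t,\lambda)-1|\le\eta_l\le1/10$ for $1\le l\le k$, $0\le t\le T$ and $|\lambda|\le2$. Set $\eta_l=\eta_k$ for $l>k$. Then, for all integers $m\ge0$ and all $0\le t\le T$,*

$$\|W(t)F^m\sigma F^{-m}W(t)^\dagger-\sigma\|\le5\sum_{n\ge1}2^{-n}\eta_{n+1}+3(m+1)(1+zT)\,2^{-k}.\tag{11}$$

*Proof. Step 1: an exact symmetry for small $\lambda$.* Replace $A$ by $\lambda A$. For sufficiently small $|\lambda|$, depending on $L$, both $W(T)$ and $F^2$ are close to the identity. Using binomial series, define

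$$\Theta=W(T)(F^2)^{-1/2},\qquad \Phi=\sigma\Theta=F(F^2)^{-1/2}.$$

Then $\Phi$ commutes with $F$, and $\Phi^2=1$. The latter gives $\sigma\Theta\sigma=\Theta^{-1}$, and hence $\sigma\Theta^{1/2}\sigma=\Theta^{-1/2}$. Therefore $\Phi=\Theta^{-1/2}\sigma\Theta^{1/2}$, a form of Kato's rotation between nearby projections [18].

Let $\mathcal C$ denote conjugation by $\sigma$. It is an isometry for $|\cdot|$ and preserves the size of every string. Let $\mathcal W(t,\lambda)$ denote conjugation by $W(t)$, which solves $\partial_t\mathcal W=\lambda\mathcal L\mathcal W$. Passing from an operator to its conjugation map respects products, and respects powers near the identity. Thus

$$\Phi=f(\mathcal W(T,\lambda))\,\sigma,\qquad f(w)=\left[w\,(\mathcal Cw\,\mathcal Cw)^{-1/2}\right]^{-1/2},\qquad \mathcal C\,\mathcal W(T,\lambda)\Phi=\Phi.\tag{12}$$

*Step 2: truncation.* Define $\Psi_l(\lambda)=f(\mathcal W_l(T,\lambda))\sigma$. For $|x|\le1/4$, the binomial series gives

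$$|(1+x)^{-1/2}-1|\le(1-|x|)^{-1/2}-1\le0.62\,|x|.$$

If $|w-1|\le\eta\le1/10$, we obtain in turn

$$|\mathcal Cw\,\mathcal Cw-1|\le2.1\eta,\qquad |w(\mathcal Cw\,\mathcal Cw)^{-1/2}-1|\le2.5\eta,\qquad |f(w)-1|\le1.6\eta.$$

So $\Psi_l$ is analytic in the disc $|\lambda|\le2$, where

$$|\Psi_l-\sigma|\le1.6\eta_l,\qquad |\mathcal W_l(t,\lambda)\Psi_l-\sigma|\le3\eta_l.\tag{13}$$

*Step 3: Taylor coefficients.* Each coefficient of order $\lambda^n$ in these expressions is a combination of products, applied to $\sigma$, that contain $n$ factors $\mathcal L$ and some factors $\mathcal C$. Each $\mathcal L$ raises the size by at most one. The coefficient therefore lies in $\mathcal E_{n+1}$, and it is unaffected by a truncation at any $l\ge n+1$. This has three consequences.

First, for $n\ge1$, we can apply Cauchy's estimate to Eq. (13) with $l=\min(n+1,k)$. Writing $\Psi=\Psi_k(1)$ and summing over $n$ gives

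$$|\Psi-\sigma|+|\mathcal W_k(t,1)\Psi-\sigma|\le5\sum_{n\ge1}2^{-n}\eta_{n+1}.\tag{14}$$

Second, Eq. (12) shows that $\mathcal C\mathcal W_k(T,\lambda)\Psi_k-\Psi_k$ vanishes to order $\lambda^k$ at the origin. By Eq. (13) and $\mathcal C\sigma=\sigma$, its norm on the disc is at most $1/2$. By the Schwarz lemma, its norm at $\lambda=1$ is at most $2^{-k}/2$.

Third, the part of $\mathcal W_k(t,\lambda)\Psi_k$ of size exactly $k$ vanishes to order $\lambda^{k-1}$. Its norm on the disc is at most $1.3$, so its norm at $\lambda=1$ is at most $2.6\times2^{-k}$.

*Step 4: removing the truncation.* Set $\lambda=1$. Duhamel's formula reads

$$\mathcal W(t)\Psi-\mathcal W_k(t)\Psi=\int_0^t\mathcal W(t)\mathcal W(s)^{-1}(1-\mathcal P_k)\mathcal L(s)\,\mathcal W_k(s)\Psi\,ds.$$

The exact evolution preserves $\|\cdot\|$, and $(1-\mathcal P_k)\mathcal L$ annihilates $\mathcal E_{k-1}$. Hence

$$\|\mathcal W(t)\Psi-\mathcal W_k(t)\Psi\|\le2.6\,zT\,2^{-k}.\tag{15}$$

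With the second consequence above, this gives $\|F\Psi F^{-1}-\Psi\|\le3(1+zT)2^{-k}$. After $m$ periods the error is at most $m$ times larger. The left side of Eq. (11) is at most

$$\|\sigma-\Psi\|+\|F^m\Psi F^{-m}-\Psi\|+\|\mathcal W(t)\Psi-\mathcal W_k(t)\Psi\|+\|\mathcal W_k(t)\Psi-\sigma\|,$$

and Eqs. (14) and (15) complete the proof. ∎

## Dimer evolution as a pulse on the edge

A dimer has energies $\pm J$ when its spins are opposite, and zero energy otherwise. After a time $T=\pi/J$, its propagator is therefore $Z_iZ_j$. For even $L$, the last spin contributes $-iZ_L$. With $U_0(t)=e^{-iH_0t}$ and $\sigma=Z_1$,

$$U_0(T)\propto\Pi\,\sigma.\tag{16}$$

This is a dynamical form of the parity argument of Ref. [5].

Let $H(t)$ be $T$-periodic and commute with $\Pi$. Take $A(t)=U_0^\dagger(t)[H(t)-H_0]U_0(t)$. The full propagator is then

$$U(mT+t)\propto U_0(t)\,\Pi^m\,W(t)F^m.$$

Both $U_0(t)$ and $\Pi$ commute with $\sigma$. Consequently, $\|\sigma(mT+t)-\sigma\|$ equals the left side of Eq. (11).

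Conjugation by $U_0(t)$ preserves supports. Conjugation by $e^{i\theta Q}$, for a Pauli string $Q$, increases $|\cdot|_1$ by at most a factor $\sqrt2$. Each cell term of $H_0$ consists of at most two commuting strings. An operator on two cells therefore gains at most a factor 4, so Lemma 1 applies to $A(t)$.

We now verify the hypotheses of Lemma 2 for $H(t)=H_0+V+R(t)$, where $R$ is an optional rapidly oscillating term. Write $\mathcal L=\mathcal L^V+\mathcal L^R$ and $\mathcal D(t)=\int_0^t\mathcal L^R(s)\,ds$. Suppose that on $\mathcal E_l$ the norms of $\mathcal L^V$, $\mathcal L^R$ and $\mathcal D$ are at most $v_l$, $r_l$ and $d_l$, all nondecreasing in $l$. Lemma 1 allows $v_l=48l\,\Gamma_l(K)$.

We integrate by parts, as in Ref. [19]. With all maps projected to $\mathcal E_l$,

$$\mathcal W_l(t)-1=\lambda\int_0^t\mathcal L^V\mathcal W_l\,ds+\lambda\mathcal D(t)\mathcal W_l(t)-\lambda^2\int_0^t\mathcal D\mathcal L\mathcal W_l\,ds.$$

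For $|\lambda|\le2$, this gives $|\mathcal W_l(t)-1|\le\mu_l\sup_s|\mathcal W_l(s)|$, where

$$\mu_l=2v_lT+2d_l+4d_l(v_l+r_l)T.\tag{17}$$

If $\mu_k\le1/11$, then $\sup_s|\mathcal W_l(s)|\le1/(1-\mu_l)\le1.1$ for $l\le k$. Lemma 2 then applies with $\eta_l=1.1\mu_l$ and $z=v_k+r_k$.

*Proof of Theorem 1.* Take $R=0$, so that $\mu_l=96\pi l\,\Gamma_l(K)/J$. The condition $k\Gamma_k\le J/3400$ ensures that $\mu_k\le1/11$ and $zT\le1/22$. Since $\eta_l\le Cl^{3/2}g_q(K)/J$, the sum in Eq. (11) is at most $Cg_q(K)/J$. The number of completed periods at time $t$ is at most $Jt/\pi$. Equation (4) now gives both claims. ∎

*Proof of Corollary 1.* For $\alpha>1$, take $q=1$ and use $g_1(K)\le C\varepsilon J$. For $1/2<\alpha\le1$, take $q=2$ and place the entries with $|i-j|\le k$ in $K'$. Then

$$g_1(K')\le\varepsilon J\Big(1+2\sum_{r\le k}r^{-\alpha}\Big),\qquad g_2(K'')\le\varepsilon J\sqrt{\tfrac{2}{2\alpha-1}}\;k^{1/2-\alpha}.$$

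In all cases $g_q(K)\le C\varepsilon J$ and

$$k\,\Gamma_k(K)\le C\varepsilon Jx_k,\qquad x_k=\begin{cases}k,&\alpha>1,\\ k\ln(ek),&\alpha=1,\\ k^{2-\alpha},&1/2<\alpha<1.\end{cases}\tag{18}$$

We may assume that $\varepsilon$ is small, since otherwise Eq. (8) holds by enlarging $C$. Choose the largest $k$ for which $\varepsilon x_k$ is below a sufficiently small constant. Then $k\ge cN_\alpha(\varepsilon)$, and in particular $2^{-k}\le C\varepsilon$. Theorem 1 gives Eq. (8). ∎

*Proof of Corollary 2.* For $Z_1$, include the anisotropy in $V$. The preceding proofs bound $\|Z_1(t)-Z_1\|$ with $\varepsilon$ replaced by $C\sqrt\varepsilon$.

For $X_1$, include the anisotropy in $H_0$ and take $T=\nu\pi/J$. Since $\nu$ is odd, each dimer has propagator

$$e^{-i\nu\pi X_iX_j/2}\,e^{-i(\nu+1)\pi Y_iY_j/2}\propto X_iX_j.$$

Equation (16) thus holds with $\sigma=X_1$ and with $\Pi$ replaced by $\prod_jX_j$. Now $\mu_l\le C\nu\varepsilon x_l\le C\sqrt\varepsilon\,x_l$, and the same argument applies.

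Finally, $Y_1=iX_1Z_1$, so the deviation of $Y_1$ is at most the sum of the other two. ∎

## Bonds generated by the drive

*Proof of Theorem 2.* As before, we may assume that $\varepsilon$ is small. Let $\theta_j(t)$ be the time integral of the field in Eq. (6). Pass to the frame generated by these fields, which leaves $Z_1$ unchanged. The interaction becomes

$$\sum_{i<j}J_{ij}\left[e^{i(\theta_i-\theta_j)}\sigma_i^+\sigma_j^-+e^{i(\theta_i+\theta_j)}\sigma_i^+\sigma_j^++\mathrm{h.c.}\right].\tag{19}$$

Each period adds $\pi/2+2\pi\chi_j$ to $\theta_j$. The second phase factor therefore changes sign every period, and it averages to zero over $2\tau$.

The first phase factor equals 1 for a fraction $\delta$ of each period. It then winds uniformly $\chi_i-\chi_j$ times around the circle. Its average is 1 for equal colors and $\delta$ otherwise, which proves Eq. (7).

Let $T$ be the multiple of $2\tau$ nearest to $\pi/J$. Define $H_0$ with $J_0=\pi/T$ in place of $J$, so that $|J_0-J|\le C\varepsilon^2J$. Write the rotating-frame Hamiltonian as $H_0+V+R(t)$, where $H_0+V$ is its time average.

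The matrix $K$ for $V$ has three contributions:

1. Mismatches within cells are at most $C\varepsilon J$.
2. Bonds between different colors are at most $\delta J|i-j|^{-\alpha}$.
3. For each $n\ge1$, a spin has at most four partners of its own color that lie $np$ cells away. Each such bond is at most $J(np)^{-\alpha}$.

For the third contribution, split the sum at $n=k$ as in the proof of Corollary 1. This shows that Eq. (18) holds, and hence $v_l\le C\varepsilon Jx_l$.

The terms of $R$ obey $|R_{ij}|_1\le3|J_{ij}|$. We may therefore take $r_l=48l\,\Gamma_l(K^R)\le CJx_l$, where $K^R_{ij}=3|J_{ij}|$.

The integral $D(t)=\int_0^tR(s)\,ds$ vanishes at multiples of $2\tau$, so $|D_{ij}|_1\le\tau K^R_{ij}$. Moreover,

$$\int_0^tU_0^\dagger RU_0\,ds=U_0^\dagger(t)D(t)U_0(t)-i\int_0^tU_0^\dagger[H_0,D]U_0\,ds.$$

The commutator with $H_0$ preserves supports, and $|[H_0,D_{ij}]|_1\le4J_0|D_{ij}|_1$. Lemma 1 then allows $d_l=(1+4\pi)\tau r_l\le C\varepsilon^2x_l$.

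Substituting into Eq. (17) gives

$$\mu_l\le C(\varepsilon x_l+\varepsilon^2x_l^2).$$

Choose the largest $k$ for which $\varepsilon x_k$ is below a sufficiently small constant. Then $\mu_k\le1/11$, $k\ge cN_\alpha(\varepsilon)$, and $\eta_l\le C\varepsilon l^{3/2}$. The factor $1+zT\le Ck^{3/2}$ is absorbed by replacing $2^{-k}$ with $C2^{-k/2}$. Lemma 2 now gives Eq. (8). The bound on the fields follows from Eq. (6) and $\delta\le1/2$. ∎

## Limits of bounded drives

*Proof of Theorem 3.* Without fields, the terms of Eq. (5) commute, and $Z_1$ evolves into

$$O(s)=Z_1\prod_{j>1}\left[\cos(2sJ_{1j})-i\sin(2sJ_{1j})X_1X_j\right].$$

Let $H_Z(s)=\frac12\sum_jB_j(s)Z_j$. In either norm, Duhamel's formula gives

$$\|Z_1(t)-O(t)\|\le\int_0^t\|[H_Z(t-s),O(s)]\|\,ds.\tag{20}$$

In the operator norm, $\|[Z_1,O(s)]\|\le2$ and $\|[Z_j,O(s)]\|\le4s|J_{1j}|$ for $j>1$. The right side of Eq. (20) is thus at most $B(t+h_1t^2)$. At $t=\pi/(2h_1)$ this is less than $5B/h_1$.

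Choose the product state with $Z_1=1$ and $X_j=\operatorname{sgn}J_{1j}$ for $j>1$, taking either sign if $J_{1j}=0$. In this state $\langle O(t)\rangle=\cos(2th_1)=-1$. This proves the first bound in Eq. (9).

In the Frobenius norm, expand $O(s)$ into strings. Each string acts on spin 1 and on a set $I$ of other spins. The squared coefficients form a probability distribution in which each $j>1$ belongs to $I$ independently, with probability $\sin^2(2sJ_{1j})$. For $s\le\pi/(4h_2)$, the mean of $|I|$ satisfies $\bar n\le4s^2h_2^2\le\pi^2/4$.

The map $[H_Z,\cdot]$ preserves the set of spins on which a string acts. On the strings belonging to a given $I$, its norm is at most $B(1+|I|)$. Different sets $I$ give orthogonal operators, so

$$\|[H_Z,O(s)]\|_F\le B\left(1+\sqrt{\bar n+\bar n^2}\right)<4B.$$

At $t=\pi/(4h_2)$, the right side of Eq. (20) is therefore at most $\pi B/h_2$.

Since $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, the autocorrelation without fields at this time is

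$$\prod_{j>1}\cos(2tJ_{1j})\le e^{-\pi^2/8}<0.3.$$

Hence $1-2P_{\rm av}\le0.3+\pi B/h_2$, which gives the second bound. ∎
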